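\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\K}{\mathcal K}
\newcommand{\bB}{\mathbf B}
\newcommand{\tB}{\widetilde B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title{Monoidal categorification of Kac--Moody unipotent cells in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

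\begin{abstract}
We determine the symmetric Kac--Moody algebras for which the cluster structure of every unipotent cell occurs inside the Hernandez--Leclerc categories of type $A$. They are exactly the algebras of finite or affine type $A$. In the affine case we show that the coordinate ring of each unipotent subgroup $N(w)$, with its dual canonical basis, is the Grothendieck ring of a monoidal category of finite-dimensional modules for quantum affine $\mathfrak{sl}_{n+1}$. It follows that the induction multiplicities of affine Hecke algebras at a root of unity are tensor product multiplicities at generic $q$. In all other cases we give an obstruction, which already excludes the level two category of type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathscr F_n$ be the usual integral subcategory of finite-dimensional representations of the quantum affine algebra of type $A_n$, with $q$ not a root of unity. Hernandez and Leclerc \cite{HL10,HL16} found cluster algebra structures on the Grothendieck rings of certain subcategories $\mathscr C_{n,\ell}$ of $\mathscr F_n$, and Qin \cite{Q17} proved that the cluster monomials are classes of simple modules. This raises the question of which other cluster algebras are categorified by subcategories of $\mathscr F_n$. Brito and Chari \cite{BC19,BC26} obtained cluster algebras of finite type $A$ from height functions and from alternating snakes. Huang and Wang \cite{HW} obtained skein algebras of polygons.

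\medskip
A large family of test cases comes from Lie theory. For an element $w$ in the Weyl group of a symmetric Kac--Moody algebra $\g$, the coordinate ring of the unipotent subgroup $N(w)$ is a cluster algebra \cite{GLS11}, and it is categorified by modules for the quiver Hecke algebras of $\g$ \cite{KKKO}. If $\g$ is of type $A_{e-1}^{(1)}$, these rings describe the representations of affine Hecke algebras at an $e$-th root of unity \cite{Ar}. For $e=2$ they also describe the coherent Satake category of the general linear group \cite{CW,FF}. An early sign that affine phenomena are present at generic $q$ in type $A$ was Leclerc's discovery of imaginary modules \cite{Le}.

\medskip
The purpose of this paper is to decide for which $\g$ all these cluster algebras occur in type $A$. Here a cluster algebra occurs if its quiver is obtained from a seed of some $\mathscr C_{n,\ell}$ by freezing vertices. We prove that this happens exactly when $\g$ is of finite or affine type $A$. In the affine case the whole dual canonical basis, including its imaginary elements, is then realized by simple objects of $\mathscr F_n$. In particular, for given $e$ and $k$, the induction multiplicities for affine Hecke algebras of rank at most $k$ at an $e$-th root of unity are tensor product multiplicities in $\mathscr F_n$ as soon as $n\ge 2(e+k)$.

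\medskip
The negative half needs a new obstruction. Fomin, Igusa and Lee \cite{FIL} showed that every quiver occurs in the mutation class of some plabic graph, but their graphs need not be reduced. A quiver which occurs in $\mathscr C_{n,\ell}$ must have a reddening sequence \cite{Mu} and a rigid potential \cite{CZ}; the quivers of the groups $N(w)$ pass both tests. Our obstruction comes from the theorem of Casals and Gao \cite{CG} that the seeds in type $A$ are realized by curves on a surface. For the positive half we use the calculus of signed words of \cite{BFZ,FG,SW}, with the words written on a circle. The way we shorten such words is modelled on reduction by cyclic shifts \cite{GP}. The comparison of bases is an instance of Qin's correction and freezing techniques \cite{Q17,Q24}; we include a proof of the form that we need.

\medskip
There are three limits to what is proved. The realization is one of Grothendieck rings with their bases, and no functor is constructed. The obstruction concerns subcategories which come from seeds. Finally, we do not settle the conjecture of \cite{HL10} that every real simple module is a cluster monomial; see \cite{Sa} for the acyclic case.

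\medskip
Section \ref{main} contains the definitions and the statement of Theorem \ref{mainthm}. Section \ref{positive} finds the affine quivers inside type $A$, and Section \ref{negative} establishes the obstruction. In Section \ref{bases} we compare the bases of two cluster algebras whose seeds share a subquiver. This is applied in Section \ref{moncat} to construct the monoidal subcategories.

\section{Main Results}\label{main}

We write $\Z_+$ for the set of non-negative integers. The Grothendieck ring of a monoidal category $\mathscr C$ is denoted by $\K(\mathscr C)$ and the class of an object $V$ by $[V]$. We say that $\mathscr C$ is a monoidal categorification of a cluster algebra if $\K(\mathscr C)$ is isomorphic to that algebra in such a way that the cluster monomials are classes of simple objects.

\subsection{The categories $\mathscr F_n$ and $\mathscr C_{n,\ell}$}
Fix $q\in\mathbb C^\times$ which is not a root of unity. We use the notation of \cite{BC26}. For integers $i,j$ with $0<j-i\le n$, let $\omega_{i,j}$ be the Drinfeld polynomial of the fundamental module of the quantum loop algebra of $\mathfrak{sl}_{n+1}$ with node $j-i$ and spectral parameter $q^{i+j}$. The category $\mathscr F_n$ consists of the finite-dimensional modules whose composition factors are indexed by monomials in the $\omega_{i,j}$. Allowing only the $\omega_{i,j}$ with $0\le i+j\le 2\ell+1$ gives the monoidal subcategory $\mathscr C_{n,\ell}$ of \cite{HL10}.

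\subsection{The rings $\Z[N(w)]$}
Let $\g$ be an indecomposable symmetric Kac--Moody algebra with Weyl group $W$. For distinct nodes $i,j$, let $m_{ij}$ be the number of edges which join them. Let $\Z[N]$ be the graded dual of the Kostant form of the enveloping algebra of the positive part of $\g$, and let $\bB$ be its dual canonical basis. For $w\in W$, the coordinate ring $\Z[N(w)]$ is a subring of $\Z[N]$ spanned by a subset $\bB(w)$ of $\bB$ \cite{Ki}. The length of $w$ is denoted by $l(w)$.

\subsection{Words and quivers}\label{words}
A word is a finite sequence of nodes of $\g$. It is a Coxeter word if each node appears exactly once. In a signed word every letter also carries a sign; an ordinary word is a signed word with positive letters. We write the letters in order either on a line or on an oriented circle. The occurrences of $i$ cut the line or circle into intervals, which we call the \emph{bricks of row $i$}.

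Consider a positive letter $i$. Let $L$ and $R$ be the bricks of row $i$ to its left and right, and for $j\ne i$ let $N_j$ be the brick of row $j$ which contains it. This letter contributes the weighted arrows
\begin{equation}\label{letter}
L\xrightarrow{\ 1\ }R,\qquad R\xrightarrow{m_{ij}/2}N_j\xrightarrow{m_{ij}/2}L .
\end{equation}
A negative letter contributes the opposite arrows. The quiver $\Gamma(\beta)$ of a signed word $\beta$ is obtained by adding all contributions, cancelling opposite arrows and discarding the unbounded bricks. Words are written on a line unless we say otherwise.

For an ordinary word this is the familiar quiver. There is one arrow from each brick to the next one in its row. If a brick $y$ of row $j$ begins inside a brick $x$ of row $i$ and ends after it, there are $m_{ij}$ arrows $y\to x$. There are no other arrows. Reversing the word reverses all the arrows.

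Up to reversing all arrows, the mutable part of the initial seed of $\Z[N(w)]$ is $\Gamma(\beta)$, where $\beta$ is a reduced word for $w$ \cite{GLS11}. That of $\K(\mathscr C_{n,\ell})$ is $\Gamma(c^{\ell+1})$, where $c$ is a Coxeter word of type $A_n$ \cite{HL10,HL16}. The second statement also holds for the level $\ell$ categories of types $D$ and $E$.

\subsection{Occurrence in type $A$}
Write $\Gamma\preceq\Gamma'$ if $\Gamma$ is isomorphic to a full subquiver of a quiver which is mutation equivalent to $\Gamma'$. This relation is transitive, because mutation commutes with restriction to a full subquiver containing the mutated vertex.

\begin{defn}
A quiver $\Gamma$ \emph{occurs in} $\mathscr C_{n,\ell}$ if $\Gamma\preceq\Gamma(c^{\ell+1})$ for a Coxeter word $c$ of type $A_n$. It \emph{occurs in type $A$} if this holds for some $n$ and $\ell$.
\end{defn}

By Lemma \ref{subword} below, the choice of $c$ is irrelevant. In particular $\Gamma$ occurs in $\mathscr C_{n,\ell}$ if and only if its opposite does.

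\subsection{The main result}
Let $\zeta\in\mathbb C$ be a primitive $e$-th root of unity with $e\ge2$, and let $H_s(\zeta)$ be the affine Hecke algebra of $GL_s$ with parameter $\zeta$. We consider the finite-dimensional $H_s(\zeta)$-modules on which the polynomial generators have eigenvalues in $\zeta^{\Z}$. The induction product is denoted by $\circ$.

\begin{thm}\label{mainthm}
Let $\g$ be an indecomposable symmetric Kac--Moody algebra.
\begin{enumerate}[\rm(i)]
\item If $\g$ is of finite or affine type $A$, then $\Gamma(\beta)$ occurs in type $A$ for every word $\beta$. If $\g$ is of type $A_{e-1}^{(1)}$ and $\beta$ is a subword of the $k$-th power of a Coxeter word, then $\Gamma(\beta)$ occurs in $\mathscr C_{n,n}$ for all $n\ge2(e+k)$.
\item For every other $\g$ there is a reduced word $\beta$ such that $\Gamma(\beta)$ does not occur in type $A$. The quiver of a Hernandez--Leclerc category of type $D$ or $E$ and level $\ell\ge 2$ does not occur in type $A$.
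\item Let $\g$ be of type $A_{e-1}^{(1)}$, let $w\in W$ and let $n\ge 2(e+l(w))$. There is a monoidal Serre subcategory $\mathscr C_n(w)$ of $\mathscr F_n$ and a ring isomorphism $\Z[N(w)]\cong\K(\mathscr C_n(w))$ which maps $\bB(w)$ onto the set of classes of simple objects. In particular $\mathscr C_n(w)$ is a monoidal categorification of $\Z[N(w)]$.
\item Let $k\ge1$ and $n\ge2(e+k)$. There is an injective map $\Phi$ from the simple $H_s(\zeta)$-modules with $s\le k$ to the simple objects of $\mathscr F_n$ with the following property. If $M_1$ and $M_2$ are simple modules whose ranks add up to at most $k$, then
$$[M_1\circ M_2]=\sum_M c_M[M]\quad\implies\quad[\Phi(M_1)\otimes\Phi(M_2)]=\sum_M c_M[\Phi(M)].$$
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{mainthm}{\rm(i)}}\label{positive}

\subsection{Local moves}\label{moves}
Call a signed word on a circle \emph{admissible} if it is of type $A_r$ for some $r$ and every row contains letters of both signs. The moves below are well known for words on a line \cite{FG,SW}. We give the verification since we need them on a circle.

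\begin{lem}
Let $\beta$ be a signed word on a line, or an admissible word on a circle.
\begin{enumerate}[\rm(a)]
\item Interchanging consecutive letters $i\neq j$ does not change $\Gamma(\beta)$ if $m_{ij}=0$ or if their signs are opposite.
\item Interchanging two consecutive letters $i$ of opposite signs is the mutation at the brick between them.
\end{enumerate}
Suppose in addition that $\beta$ is an admissible word on a circle.
\begin{enumerate}[\rm(a)]
\setcounter{enumi}{2}
\item If $|i-j|=1$, replacing consecutive letters $i,j,i$ of one sign by $j,i,j$ is the mutation at the brick between the two letters $i$.
\item Replacing consecutive letters $i,i$ of one sign by $i$ is the mutation at the brick between them, followed by the deletion of that brick.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to compare the contributions of the letters involved. After reversing all arrows we can assume that the first letter $i$ is positive. Let $L_i$ and $R_i$ be the bricks of row $i$ to the left and right of the group of letters, and similarly for row $j$. Let $x$ be the brick named in the statement.

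In (a) there is nothing to check if $m_{ij}=0$. If $j$ is negative, then in either order the arrows between rows $i$ and $j$ add up to $L_j\to L_i$ and $R_i\to R_j$, each of weight $m_{ij}/2$.

In (b) the contribution consists of the arrows $L_i\to x\leftarrow R_i$, the arrows $x\to N_j$ of weight $m_{ij}$, and the arrows $L_i\leftarrow N_j\to R_i$ of weight $m_{ij}/2$. Mutation at $x$ reverses all of them, and so does the interchange.

In (c) the contribution within rows $i$ and $j$ is
$$L_i\to x\to R_i,\qquad R_j\to x\to L_j,\qquad L_j\to R_j,\qquad L_j\xrightarrow{1/2}L_i,\qquad R_i\xrightarrow{1/2}R_j .$$
Mutation at $x$ gives the same list with $i$ and $j$ interchanged. The arrows involving other rows avoid $x$ and are the same for the two words.

In (d) the only arrows at $x$ are $L_i\to x\to R_i$. Mutation adds $L_i\to R_i$, and after deleting $x$ we are left with \eqref{letter}.

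On a circle, some of the bricks just named might coincide. This could affect the computation only if a brick with an arrow to $x$ were equal to a brick with an arrow from $x$. In (b) such bricks lie in different rows. In (c) and (d) we have $L_i\ne R_i$ and $L_j\ne R_j$, because each row contains a letter of the opposite sign.
\end{proof}

\subsection{Rotation and subwords}\label{subword}
We shall use the standard fact that two Coxeter words of a tree are related by interchanging non-adjacent nodes and by moving the first letter to the end.

\begin{lem}
Let $\beta$ be a word for any $\g$.
\begin{enumerate}[\rm(a)]
\item The quivers $\Gamma(i\beta)$ and $\Gamma(\beta i)$ are mutation equivalent.
\item If $\beta'$ is a subword of $\beta$, then $\Gamma(\beta')\preceq\Gamma(\beta)$.
\item If the Dynkin diagram is a tree, the mutation class of $\Gamma(c^k)$ does not depend on the Coxeter word $c$.
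\end{enumerate}
\end{lem}

\begin{proof}
Every arrow contributed by the first or the last letter involves an unbounded brick. So the signs of these two letters can be changed freely. For (a), make the first letter negative, move it to the end by Lemma \ref{moves}(a),(b), and make it positive again.

Deleting the last letter of a word deletes at most one vertex of its quiver. Any letter can be brought to the end by (a), and this gives (b). Part (c) follows from (a) and the fact recalled above.
\end{proof}

Every word of type $A_n$ is a subword of a power of a Coxeter word. Hence the lemma proves Theorem \ref{mainthm}(i) in finite type. In affine type it reduces the theorem to the words $c^k$ with $k\ge2$.

\subsection{}\label{product}
Let $c$ be a Coxeter word for any $\g$. Orient the Dynkin diagram so that $s\to s'$ when $s$ comes after $s'$ in $c$. Then $\Gamma(c^k)$ has vertices $(s,t)$, where $s$ is a node and $1\le t\le k-1$. Its arrows are
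\begin{equation}\label{box}
(s,t)\to(s,t+1),\qquad\text{and}\qquad (s,t)\to(s',t),\quad (s',t+1)\to(s,t)\quad\text{for each arrow } s\to s'.
\end{equation}
Suppose now that $\g$ is of type $A_{e-1}^{(1)}$. The oriented diagram is a cycle with $p_+\ge1$ arrows in one direction and $p_-\ge1$ in the other, where $p_++p_-=e$. Put $r=k-1$ and consider the Coxeter words
$$\kappa=(1,2,\dots,r),\qquad \kappa^{\rm op}=(r,\dots,2,1)$$
of type $A_r$. Going around the cycle, write on a circle a positive copy of $\kappa$ for each forward arrow and a negative copy of $\kappa^{\rm op}$ for each backward arrow. Call the resulting admissible word $\beta_c$.

\begin{lem}
The quivers $\Gamma(\beta_c)$ and $\Gamma(c^k)$ are isomorphic.
\end{lem}

\begin{proof}
Each node $s$ of the cycle gives a point of the circle between two consecutive blocks. Let $\langle s,i\rangle$ be the brick of row $i$ which contains this point. By \eqref{letter}, a positive block running from $s$ to $s'$ contributes the arrows
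$$\langle s,i\rangle\to\langle s',i\rangle,\qquad \langle s',i\rangle\to\langle s,i+1\rangle,\qquad \langle s,i+1\rangle\xrightarrow{1/2}\langle s,i\rangle,\qquad \langle s',i+1\rangle\xrightarrow{1/2}\langle s',i\rangle.$$
A negative block is the mirror image of a positive one. So in both cases this is the contribution of the arrow $s\to s'$ of the cycle. Each node lies on two arrows, so the half arrows add up to full ones. Setting $t=r+1-i$ gives \eqref{box}.
\end{proof}

\subsection{Concentric hexagons}\label{hex}
Let $\mathbb T$ be the quiver on $\Z^2$ with an arrow from each point in each of the directions $(1,0)$, $(0,1)$ and $(-1,-1)$. It triangulates the plane by oriented $3$-cycles. By \eqref{box}, for the word $c=(1,\dots,n)$ of type $A_n$, the map $(s,t)\mapsto(t,-s)$ identifies $\Gamma(c^{n+1})$ with the full subquiver of $\mathbb T$ on an $n\times n$ square.

\begin{lem}
Let $a,r\ge1$ and $n\ge 2(a+r)-1$. There is an admissible word $\beta$ of type $A_r$ on a circle such that $\Gamma(\beta)$ occurs in $\mathscr C_{n,n}$, and such that the positive letters and the negative letters of $\beta$ each form a cyclic word which contains $\kappa^a$ as a consecutive block.
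\end{lem}

\begin{proof}
Let $u_0,\dots,u_5$ be the vectors $(1,0)$, $(1,1)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$, with indices taken modulo $6$. Then $u_{h+1}=u_h+u_{h+2}$, and $u_h$ is the direction of an arrow exactly when $h$ is even. The hexagon of radius $\rho$ consists of the points
$$P_h(\rho,j)=\rho u_h+ju_{h+2},\qquad 0\le j\le\rho,\qquad\text{where}\quad P_h(\rho,\rho)=P_{h+1}(\rho,0).$$
Let $\Gamma$ be the full subquiver of $\mathbb T$ on the hexagons of radii $\rho_i=a+r-i$ for $1\le i\le r$. It lies in a square with $2(a+r)-1$ points on each side, so it occurs in $\mathscr C_{n,n}$.

To the edge from $P_h(\rho_i,j)$ to $P_h(\rho_i,j+1)$ attach the letter $i$. Make it positive for even $h$ and negative for odd $h$. Let $\beta$ be the word formed by these letters in the lexicographic order of $(h,j,i)$. The bricks of row $i$ are then the vertices of the $i$-th hexagon, and the arrows $L\to R$ or $R\to L$ contributed by the letters are the arrows along the hexagons.

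Consider the strip between the hexagons of radii $\rho$ and $\rho+1$. Each triangle in it has exactly one side on a hexagon. The triangle on the $j$-th outer edge of the $h$-th sector has third vertex $P_h(\rho,j)$. The triangle on the $j$-th inner edge has third vertex $P_h(\rho+1,j+1)$. In both cases the third vertex is the brick of the neighbouring row which contains the corresponding letter. The triangle is an oriented cycle, so its two other sides are the half arrows contributed by that letter. Each arrow which crosses the strip lies in two triangles, and hence receives weight $1$. This shows that $\Gamma=\Gamma(\beta)$.

Finally, for $j<a$ all the letters $1,\dots,r$ are present. So each of the six sectors begins with $\kappa^a$.
\end{proof}

\subsection{Shortening a word on a circle}\label{absorb}
By Lemma \ref{moves}(a),(b), the mutation class of the quiver of an admissible word depends only on the two cyclic words formed by its positive letters and by its negative letters. We can therefore apply the moves (a), (c) and (d) to either of these cyclic words separately. The moves preserve admissibility, and each one gives a quiver which is $\preceq$ the previous one.

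\begin{lem}
Let $p\ge1$ and let $\delta$ be a word of type $A_r$. These moves transform the cyclic word $\kappa^p\delta$ into $\kappa^p$, and also into $(\kappa^{\rm op})^p$.
\end{lem}

\begin{proof}
For $i<r$ the moves (a) and (c) transform $\kappa\cdot i$ into $(i+1)\cdot\kappa$, while (d) transforms $\kappa\cdot r$ into $\kappa$. Push the first letter $i$ of $\delta$ to the left through the $p$ copies of $\kappa$. Either it disappears, or it emerges as $i+p$. In the second case it has become the last letter of $\delta$, since the word is cyclic. In both cases the sum of $r+1-i$ over the letters $i$ of $\delta$ decreases. After finitely many steps $\delta$ is empty.

Moving the first letter of a Coxeter word to its end does not change its $p$-th power as a cyclic word. So the fact recalled in Section \ref{subword} takes us from $\kappa^p$ to $(\kappa^{\rm op})^p$.
\end{proof}

\subsection{}
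We can now finish the proof of Theorem \ref{mainthm}(i). Take $r=k-1$ and $a=e-1$ in Lemma \ref{hex}, which is possible since $n\ge2(e+k)$. We have $a\ge p_\pm$. By Lemma \ref{absorb} we can reduce the positive letters of $\beta$ to $\kappa^{p_+}$ and the negative letters to $(\kappa^{\rm op})^{p_-}$. These are the two cyclic words of $\beta_c$. Together with Lemma \ref{product} this gives
$$\Gamma(c^k)\cong\Gamma(\beta_c)\preceq\Gamma(\beta),$$
and $\Gamma(\beta)$ occurs in $\mathscr C_{n,n}$.\qed

\section{Proof of Theorem \ref{mainthm}{\rm(ii)}}\label{negative}

\subsection{}\label{curves}
We need the following result of Casals and Gao. It combines the rigidity of the curve potential of a plabic fence \cite[Section 3]{CG} with the compatibility of curve potentials with mutation \cite[Section 2]{CG}, as in the proof of their Theorem 1.1. The quivers of their plabic fences are the quivers of words of type $A$.

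\begin{thm*}[\cite{CG}]
Let $\Gamma$ be mutation equivalent to the quiver of a word of type $A_n$. There is an oriented surface with a family of embedded oriented closed curves, indexed by the vertices of $\Gamma$, which has the following properties.
\begin{enumerate}[\rm(a)]
\item The curves meet only in transverse double points. The arrows $x\to y$ are the positive intersection points of the curve $x$ with the curve $y$.
\item There is a rigid potential on $\Gamma$ in which every term is the cycle of corners of a polygon.
\end{enumerate}
\end{thm*}

Here a polygon is a disk with embedded interior and convex corners whose sides lie on the curves. The sides must be coherent: the orientations of the curves either all agree with the orientation of the boundary, or all disagree with it. Other curves may pass through a polygon. We only use triangles whose sides lie on three different curves; the boundary of such a triangle is a simple closed curve. We record two observations.

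\begin{lem}\leavevmode
\begin{enumerate}[\rm(a)]
\item Suppose that a curve $x$ crosses a side of a coherent triangle at a point which is not a corner. Then this point is one end of a segment of $x$ in the interior of the triangle. Neither end is a corner. One end is an arrow into $x$ and the other is an arrow out of $x$.
\item An embedded triangle with convex corners is coherent if its corners form an oriented $3$-cycle.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $x$ enters the disk at one end of the segment and leaves it at the other, so the two intersection signs are opposite. The two curves through a convex corner do not enter the interior there, and no third curve passes through it. This proves (a).

For (b), let $\epsilon_1,\epsilon_2,\epsilon_3\in\{\pm1\}$ compare the orientations of the three curves with the counterclockwise orientation of the boundary. The intersection signs at the corners are $\epsilon_1\epsilon_2$, $\epsilon_2\epsilon_3$ and $\epsilon_3\epsilon_1$. For an oriented cycle these are equal, so $\epsilon_1=\epsilon_2=\epsilon_3$.
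\end{proof}

\subsection{}\label{obstruction}
Let $0$ be a node of $\g$ and let $j_1,\dots,j_s$ be distinct neighbours of $0$. Set
$$\beta_0=(0,j_1,\dots,j_s,\ 0,j_s,\dots,j_1,\ 0,j_1,\dots,j_s).$$

\begin{prop}
If $m_{0j_1}+\dots+m_{0j_s}\ge3$, then $\Gamma(\beta_0)$ does not occur in type $A$.
\end{prop}

Assume the proposition for the moment. If $\g$ is not of finite or affine type $A$, then its diagram is neither a path nor a cycle. So it has a node $0$ which satisfies the hypothesis.

If $W$ is infinite, all powers of a Coxeter word are reduced \cite{Sp}. A large power contains $\beta_0$ as a subword, and by Lemma \ref{subword}(b) its quiver does not occur in type $A$.

If $W$ is finite, the diagram contains $D_4$. For this subdiagram $\beta_0$ is, up to commutations, the cube of a Coxeter word. It is therefore a reduced word for the longest element of the Weyl group of $D_4$. Moreover, if $c$ is a Coxeter word for $\g$ and $\ell\ge2$, then $\Gamma(\beta_0)\preceq\Gamma(c^{\ell+1})$ by Lemma \ref{subword}(b),(c). This proves Theorem \ref{mainthm}(ii).

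\medskip
The proposition is proved by contradiction in the remainder of this section.

\subsubsection{}
Let $b,c$ be the two bounded bricks of row $0$, in this order. For $j\in\{j_1,\dots,j_s\}$ let $x_j,y_j$ be the two bounded bricks of row $j$. The quiver $\Gamma(\beta_0)$ has single arrows
$$p:b\to c,\qquad z_j:x_j\to y_j,$$
and $m_{0j}$ arrows of each of the kinds
$$x_j\to b,\qquad c\to x_j,\qquad y_j\to c.$$
The bricks $x_j$ are nested, and so are the bricks $y_j$. Hence every remaining arrow has the form $y_{j'}\to x_j$ with $j'\ne j$. In particular,
\begin{equation}\label{only}
\text{$z_j$ is the only arrow into $y_j$, and the only arrow out of $x_j$ which does not end at $b$.}
\end{equation}

Suppose that $\Gamma(\beta_0)$ occurs in type $A$. Take curves as in Section \ref{curves}, and give them the names of the corresponding vertices. On the circle $c$ we have the point $p$, the set $U$ of intersection points with the curves $x_j$, and the set $V$ of intersection points with the curves $y_j$. By hypothesis $|U|\ge3$.

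Call a coherent triangle an \emph{$A$-triangle} if its sides lie on $b,c,x_j$ for some $j$. Call it a \emph{$B$-triangle} if its sides lie on $c,x_j,y_j$. An $A$-triangle has a corner at $p$, and a $B$-triangle has a corner at $z_j$.

\subsubsection{}\label{exist}
\emph{Every $u\in U$ is a corner of an $A$-triangle and of a $B$-triangle.}

\smallskip
The restriction of a rigid potential to a full subquiver is rigid, and its mutations have no $2$-cycles \cite[Section 8]{DWZ}. Restrict to $\{b,c,x_j\}$ and mutate at $b$. This creates $m_{0j}$ arrows $x_j\to c$, and they must cancel all the $m_{0j}$ arrows $c\to x_j$. So the square matrix formed by the coefficients of the $3$-cycles is invertible. Hence every arrow $c\to x_j$ appears in a cubic term, which comes from an $A$-triangle. For $B$-triangles, restrict to $\{c,x_j,y_j\}$ and mutate at $y_j$.

For each $u\in U$, choose an $A$-triangle and a $B$-triangle with a corner at $u$. Let $I_u$ and $J_u$ be their respective sides on $c$. Thus $I_u$ joins $p$ to $u$.

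\subsubsection{}\label{match}
\emph{There is a bijection $v:U\to V$ such that every $B$-triangle with a corner at $u$ has a corner at $v(u)$.}

\smallskip
Fix $j$ and put $m=m_{0j}$. Starting from $z_j$, number the points of $c\cap x_j$ as $u^1,\dots,u^m$ in the direction of $x_j$. Number the points of $c\cap y_j$ as $v^1,\dots,v^m$ against the direction of $y_j$. Set $v(u^h)=v^h$.

Consider a $B$-triangle with sides on $x_j$ and $y_j$. By Lemma \ref{curves}(a), each segment of $c$ in its interior joins these two sides. So they contain the same number of points of $c$. By coherence, either they leave $z_j$ along $x_j$ and against $y_j$, or they leave it against $x_j$ and along $y_j$. In both cases they end at $u^h$ and $v^h$ for the same $h$.

\subsubsection{}\label{empty}
\emph{The interior of $J_u$ contains no point of $U\cup V$.}

\smallskip
Let the $B$-triangle have sides on $c,x_j,y_j$. Suppose that the interior of $J_u$ contains a point of $c\cap x_{j'}$. By Lemma \ref{curves}(a), there is an arrow from $x_{j'}$ to one of $c,x_j,y_j$ which lies on the boundary and is not a corner. A point of $c\cap y_{j'}$ would in the same way give such an arrow into $y_{j'}$. By \eqref{only}, in either case the arrow can only be $z_j$, which is a corner.

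\subsubsection{}\label{one}
\emph{The side $I_u$ contains no point of $V$ other than $v(u)$.}

\smallskip
Let the $A$-triangle have sides on $b,c,x_j$, and suppose that $v'\in I_u$ lies on $y_{j'}$. By Lemma \ref{curves}(a) and \eqref{only}, we have $j'=j$, and the segment of $y_j$ which enters the triangle at $v'$ leaves it at $z_j$. This segment cuts off a triangle with corners $u$, $z_j$ and $v'$. By Lemma \ref{curves}(b) it is a $B$-triangle. So $v'=v(u)$ by \ref{match}.

\subsubsection{}
Each arc $I_u$ leaves $p$ in one of the two directions along $c$. Suppose that $I_u\subset I_{u'}$ with $u\ne u'$. The arc $J_u$ begins at $u$, in the interior of $I_{u'}$, and by \ref{one} it ends outside $I_{u'}$. By \ref{empty} it cannot pass through $u'$. Hence $p\in J_u$. Moreover, \ref{empty} shows that $p$ lies in $J_u$ for at most one $u$.

Now take three points of $U$. Their arcs $I_u$ cannot all leave $p$ in the same direction, since then $p$ would lie in two of the arcs $J_u$. So we can name the points $u,u',u''$ in such a way that $I_u\subset I_{u'}$, while $I_{u''}$ leaves $p$ in the other direction. The arc $J_u$ runs from $u$ through $p$ and then continues along $I_{u''}$. By \ref{empty} it ends before it reaches $u''$. Thus $v(u)\in I_{u''}$, which contradicts \ref{one}. The proposition is proved.\qed

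\section{A comparison of bases}\label{bases}

\subsection{}\label{triangular}
Consider a seed of a skew-symmetric quantum cluster algebra in which the frozen variables are inverted. Let $I$ be its set of vertices and $I_{\rm mut}$ the set of mutable vertices. Let $\tB$ be its $I\times I_{\rm mut}$ exchange matrix, which has full rank. The product in the quantum torus is $X^{\bh}*X^{\bh'}=v^{\Lambda(\bh,\bh')}X^{\bh+\bh'}$, where
\begin{equation}\label{compat}
\Lambda(\bh,\tB\bd)=-\delta\sum_{i\in I_{\rm mut}}h_id_i
\end{equation}
for a constant $\delta>0$. The bar involution fixes each $X^{\bh}$ and inverts $v$. An element is \emph{pointed of degree $\bh$} if it has the form
$$\sum_{\bd\in\Z_+^{I_{\rm mut}}}f_{\bd}\,X^{\bh+\tB\bd},\qquad f_0=1,\quad f_{\bd}\in\Z[v^{\pm1}].$$
We call the $f_{\bd}$ its coefficients. For pointed elements $Z$ and $Z'$, let $[Z*Z']$ be the pointed element obtained from $Z*Z'$ by multiplying by a power of $v$.

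A \emph{common triangular basis} in the sense of \cite{Q17} has the following properties with respect to every seed.
\begin{enumerate}[\rm(T1)]
\item Its elements are $L_{\bh}$ for $\bh\in\Z^I$, where $L_{\bh}$ is bar-invariant and pointed of degree $\bh$.
\item It contains all quantum cluster monomials, and it is stable under normalized multiplication by the frozen variables and their inverses.
\item For $\ba\in\Z_+^I$ we have $[X^{\ba}*L_{\bh}]\in L_{\bh+\ba}+\sum_{\bd\ne0}v^{-1}\Z[v^{-1}]\,L_{\bh+\ba+\tB\bd}$.
\item Some sequence of mutations leads to a seed with mutable variables $Y_i$, for $i\in I_{\rm mut}$, such that the mutable part of the degree of $Y_i$ is minus the $i$-th unit vector.
\end{enumerate}
In \cite{Q17}, (T3) is stated for a single variable. The general case follows by iteration and \eqref{compat}. We use two known instances.

\begin{thm*}\leavevmode
\begin{enumerate}[\rm(a)]
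\item {\rm(\cite{Q17})} The products of the simple classes in $\K(\mathscr C_{n,\ell})$ with Laurent monomials in the frozen variables are the specializations at $v=1$ of a common triangular basis. Its structure constants lie in $\Z_+[v^{\pm1}]$ {\rm\cite{VV}}.
\item {\rm(\cite{GLS13,KKKO,KK}; \cite{Q17} for powers of Coxeter elements)} The products of the elements of $\bB(w)$ with Laurent monomials in the frozen variables are the specializations at $v=1$ of a common triangular basis.
\end{enumerate}
\end{thm*}

In case (a), the coefficients of every $L_{\bh}$ lie in $\Z_+[v^{\pm1}]$. Indeed, for large $\ba$ the product $X^{\ba}*L_{\bh}$ is a combination of cluster monomials of the given seed, and its coefficients are structure constants.

\subsection{}\label{support}
For the rest of this section, unprimed symbols refer to a seed of $\K(\mathscr C_{n,\ell})$ and primed symbols to a seed of $\Z[N(w)]$. We assume that the set $J=I'_{\rm mut}$ is a subset of $I_{\rm mut}$, and that $\tB$ and $\tB'$ have the same $J\times J$ submatrix $B'$. After replacing $v$ by a positive power in each of the two algebras, we may assume that $\delta=\delta'$.

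Put $S=I\setminus J$, and write the elements of $\Z^I$ as $(\bg,\bk)$ with $\bg\in\Z^J$ and $\bk\in\Z^S$. A statement holds for \emph{large} $\bk$ if it holds whenever all the coordinates of $\bk$ are large enough. We write $x^{\bh}$ for the specialization of $X^{\bh}$ at $v=1$, and $\hat y^{\bd}=x^{\tB\bd}$.

Say that a pointed element is \emph{supported on $J$} if $f_{\bd}=0$ unless $\bd\in\Z_+^J$. By positivity, for $L_{\bh}$ this can be tested at $v=1$.

\begin{lem}
If $L_{\bh}$ is supported on $J$ and $\bk\in\Z_+^S$, then $[X^{(0,\bk)}*L_{\bh}]=L_{\bh+(0,\bk)}$.
\end{lem}

\begin{proof}
By \eqref{compat}, the left hand side has the same coefficients as $L_{\bh}$, and so it is bar-invariant. Its coordinates in the basis are then bar-invariant as well. By (T3), all of them except the leading one vanish.
\end{proof}

\subsection{}\label{transfer}
By (T2), the coefficients of $L'_{\bh'}$ depend only on the mutable part $\bg\in\Z^J$ of $\bh'$. Denote them by $f'_{\bg,\bd}$ and set $F_{\bg}(y)=\sum_{\bd}f'_{\bg,\bd}(1)\,y^{\bd}$.

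\begin{prop}
Let $\bg\in\Z^J$. For large $\bk$, the element $x^{(\bg,\bk)}F_{\bg}(\hat y)$ is the specialization of $L_{(\bg,\bk)}$, and it is the class of a simple object of $\mathscr C_{n,\ell}$.
\end{prop}

\begin{proof}
Let $Y'_j$, for $j\in J$, be as in (T4) for the primed seed. Apply the same mutations to the unprimed seed, and let $Y_j$ be the resulting variables. They are supported on $J$. They have the same coefficients as the $Y_j'$, and their degrees have the same $J$-components, since these data depend only on $B'$ and $\delta$ \cite{Tr}.

Put $b_j=\max(-g_j,0)$, and let $Y^{\bb}$ be the corresponding cluster monomial. Let $\bh=(\bg,\bk)$ with $\bk$ large. Then $\ba=\bh-\deg Y^{\bb}$ lies in $\Z_+^I$, and we set $M_{\bh}=[X^{\ba}*Y^{\bb}]$. Define $M'_{\bh'}$ in the same way for $\bh'$ with mutable part $\bg$. By \eqref{compat}, $M_{\bh}$ is supported on $J$ and has the same coefficients $m_{\bg,\bd}$ as $M'_{\bh'}$. By (T2) and (T3),
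$$M_{\bh}=L_{\bh}+\sum_{\bd\ne0}c_{\bh,\bd}\,L_{\bh+\tB\bd},\qquad M'_{\bh'}=L'_{\bh'}+\sum_{\bd\ne0}c'_{\bg,\bd}\,L'_{\bh'+\tB'\bd},$$
where $c_{\bh,\bd}$ and $c'_{\bg,\bd}$ lie in $v^{-1}\Z[v^{-1}]$. Let $f_{\bh,\bd}$ be the coefficients of $L_{\bh}$. Set $f'_{\bg,\bd}=c'_{\bg,\bd}=0$ if $\bd\notin\Z_+^J$.

We claim that for all $\bg$ and all $\bd\ne 0$,
\begin{equation}\label{claim}
f_{(\bg,\bk),\bd}=f'_{\bg,\bd}\quad\text{and}\quad c_{(\bg,\bk),\bd}=c'_{\bg,\bd}\qquad\text{for large }\bk.
\end{equation}
We use induction on the sum of the coordinates of $\bd$. Comparing the coefficients of $X^{\bh+\tB\bd}$ gives
$$m_{\bg,\bd}=f_{\bh,\bd}+c_{\bh,\bd}+\sum_{0<\bd_1<\bd}c_{\bh,\bd_1}\,f_{\bh+\tB\bd_1,\,\bd-\bd_1},$$
and there is a similar primed identity. By the inductive hypothesis, only the terms with $\bd_1\in\Z_+^J$ contribute to the sum. For such $\bd_1$, the vector $\bh+\tB\bd_1$ has $J$-component $\bg+B'\bd_1$ and large $S$-component. So the inductive hypothesis shows that the two sums agree, and hence
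$$f_{\bh,\bd}-f'_{\bg,\bd}=c'_{\bg,\bd}-c_{\bh,\bd}.$$
The left hand side is bar-invariant and the right hand side lies in $v^{-1}\Z[v^{-1}]$. Both therefore vanish, which proves \eqref{claim}.

By positivity, $f_{\bh,\bd}=0$ whenever $m_{\bg,\bd}=0$. So the set of $\bd$ with $f_{\bh,\bd}\ne0$ is contained in a finite set which does not depend on $\bk$. The first assertion now follows from \eqref{claim}.

For the second assertion, fix one large $\bk$. After increasing its frozen coordinates, $x^{(\bg,\bk)}F_{\bg}(\hat y)$ is the class of a module. Increasing $\bk$ further multiplies it by classes of modules. The class of a module which belongs to the basis of Theorem \ref{triangular}(a) is the class of a simple module.
\end{proof}

\section{Monoidal Categorification}\label{moncat}

\subsection{}\label{embed}
Let $\widetilde{\bB}(w)$ be the specialized basis in Theorem \ref{triangular}(b). It is a basis of the localization of $\Z[N(w)]$ at the frozen variables, and it is homogeneous for the grading by the root lattice. The weight of an element is called positive if it is a non-empty sum of simple roots.

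\begin{prop}
Let $\g$ have $e$ nodes, let $\beta$ be a reduced word for $w$, and suppose that $\Gamma(\beta)$ occurs in $\mathscr C_{n,\ell}$ with $n\ge2e$. Let $\bB_0$ be a subset of $\widetilde{\bB}(w)$ which contains $1$ and spans a subring $R$. Assume that there are finitely many elements $b_1,\dots,b_r\in\bB_0$ of positive weight such that every $b\in\bB_0$ has non-zero coefficient in some monomial in $b_1,\dots,b_r$. Then there is an injective ring homomorphism $\varphi:R\to\K(\mathscr C_{n,\ell})$ which maps every element of $\bB_0$ to the class of a simple module.
\end{prop}

\begin{proof}
Take the initial seed of $\Z[N(w)]$ attached to $\beta$. By hypothesis there is a seed of $\K(\mathscr C_{n,\ell})$ which satisfies the assumptions of Section \ref{support}. The set $S$ contains the $n$ frozen vertices, so $|S|\ge2e$.

The matrix $\tB'$ has a triangular $J\times J$ minor with diagonal entries $\pm1$ \cite{BFZ}; its rows are those which follow the mutable vertices in their rows of the word. Hence $\tB'$ has a left inverse over $\Z$. So there is a linear map $\sigma:\Z^{I'}\to\Z^S$ such that $\sigma(\tB'\bd)$ is the $S$-component of $\tB\bd$ for all $\bd\in\Z^J$.

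Let $e'\le e$ be the number of distinct letters of $\beta$, and let $Q'$ be the lattice spanned by the corresponding simple roots. Let $\operatorname{wt}:\Z^{I'}\to Q'$ be the map which gives the weight of a Laurent monomial. It has rank $e'$ and vanishes on the image of $\tB'$. There are $e'$ frozen vertices, so over $\Q$ its kernel is equal to that image.

The intersection of $\tB\Q^J$ with $\Q^S$ is $\tB(\ker B')$, and it has dimension at most $e'$ because $\tB'$ has full rank. Since $|S|\ge2e'$, we can choose an injective linear map $\iota:Q'\to\Z^S$ such that the span of its image meets $\tB\Q^J$ only in $0$, and such that all coordinates of $\iota(\alpha)$ are positive for each simple root $\alpha\in Q'$. For a positive integer $K$ define
$$\psi:\Z^{I'}\to\Z^I,\qquad \psi(\bh')=\bigl(\bg,\ \sigma(\bh')+K\,\iota(\operatorname{wt}\bh')\bigr),$$
where $\bg$ is the mutable part of $\bh'$. Then $\psi(\tB'\bd)=\tB\bd$ for $\bd\in\Z^J$. On a complement to the image of $\tB'$, the map $\psi/K$ tends to $\iota\circ\operatorname{wt}$ as $K\to\infty$. So $\psi$ is injective for large $K$.

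Let $\varphi$ be the injective homomorphism of Laurent polynomial rings induced by $\psi$. It maps the element of $\widetilde{\bB}(w)$ of degree $\bh'$ to $x^{\psi(\bh')}F_{\bg}(\hat y)$. The elements $b_i$ have positive weight. So by Proposition \ref{transfer} we can choose $K$ so large that each $\varphi(b_i)$ is the class of a simple module.

Now let $b\in\bB_0$. Choose a monomial in the $b_i$ whose expansion $\sum_{b'}c_{b'}b'$ in $\bB_0$ has $c_b\ne0$. Its image under $\varphi$ is the class of a tensor product $V$ of simple modules. All the exponents in the Laurent expansion of $[V]$ lie in a single coset of $\tB\Z^J$. By positivity, every composition factor $L$ of $V$ is therefore supported on $J$. Let $\bk\in\Z_+^S$ be large, and consider the identity
$$\sum_L[V:L]\;x^{(0,\bk)}[L]=\sum_{b'}c_{b'}\;x^{(0,\bk)}\varphi(b').$$
By Lemma \ref{support}, the elements $x^{(0,\bk)}[L]$ are distinct members of the basis of Theorem \ref{triangular}(a). By Proposition \ref{transfer} and the injectivity of $\varphi$, the same is true of the elements $x^{(0,\bk)}\varphi(b')$. Since $c_b\ne0$, we conclude that $\varphi(b)=[L]$ for a composition factor $L$ of $V$.
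\end{proof}

\subsection{Proof of Theorem \ref{mainthm}(iii)}
A reduced word for $w$ is a subword of $c^{l(w)}$ for any Coxeter word $c$. So its quiver occurs in $\mathscr C_{n,n}$ by Theorem \ref{mainthm}(i). Apply Proposition \ref{embed} with $\bB_0=\bB(w)$, taking the $b_i$ to be the dual PBW generators. The hypothesis holds because the dual PBW basis is unitriangular with respect to $\bB(w)$ \cite{Ki}.

Let $\mathscr C_n(w)$ be the full subcategory of $\mathscr F_n$ consisting of the modules whose composition factors have their classes in $\varphi(\bB(w))$. It is closed under tensor products, since $\varphi(\bB(w))$ spans a subring. By construction $\varphi$ is an isomorphism of $\Z[N(w)]$ onto $\K(\mathscr C_n(w))$ which maps $\bB(w)$ onto the simple classes. The cluster monomials belong to $\bB(w)$ by \cite{KKKO}.\qed

\subsection{Proof of Theorem \ref{mainthm}(iv)}
Let $\g$ be of type $A_{e-1}^{(1)}$. By Ariki's theorem \cite{Ar}, the sum over $s$ of the Grothendieck groups of $H_s(\zeta)$-modules, with the product $\circ$, is isomorphic to $\Z[N]$. The simple modules of rank $s$ correspond to the elements of $\bB$ whose weight has height $s$.

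Let $w$ be given by the reduced word $c^k=(i_1,\dots,i_l)$. Let $U_w$ be the span of the monomials $E_{i_1}^{(a_1)}\cdots E_{i_l}^{(a_l)}$ in the Chevalley generators, and let $\mathcal I_w\subset\Z[N]$ be its annihilator. We use the following facts from \cite{Ki} and \cite[Section 4]{KO}.
\begin{itemize}
\item $\mathcal I_w$ is an ideal which is spanned by a subset of $\bB$.
\item The natural map $\Z[N(w)]\to\Z[N]/\mathcal I_w$ becomes an isomorphism after the frozen variables are inverted.
\item This isomorphism identifies $\bB\setminus\mathcal I_w$ with a subset $\bB_0$ of $\widetilde{\bB}(w)$.
\end{itemize}
Some conventions take the monomials in the opposite order, which does not affect the argument. Every sequence of at most $k$ nodes is a subword of $c^k$. Hence $\mathcal I_w$ vanishes in heights at most $k$.

Every simple $H_s(\zeta)$-module is a quotient of a module induced from a character of the polynomial subalgebra, that is, of a product of $s$ modules of rank one. So Proposition \ref{embed} applies to $R=\Z[N]/\mathcal I_w$, with the $b_i$ the $e$ simple modules of rank one. Here $\Gamma(c^k)$ occurs in $\mathscr C_{n,n}$ by Theorem \ref{mainthm}(i). We obtain a ring homomorphism
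$$\Z[N]\longrightarrow\Z[N]/\mathcal I_w\xrightarrow{\ \varphi\ }\K(\mathscr F_n)$$
which sends the elements of $\bB$ of height at most $k$ to distinct simple classes. Define $\Phi(M)$ by $[\Phi(M)]=\varphi([M])$. This completes the proof of Theorem \ref{mainthm}.\qed

\begin{thebibliography}{KKKO}

\bibitem[Ar]{Ar} S. Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996).

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. \textbf{126} (2005).

\bibitem[BC19]{BC19} M. Brito and V. Chari, \emph{Tensor products and $q$-characters of HL-modules and monoidal categorifications}, J. \'Ec. polytech. Math. \textbf{6} (2019).

\bibitem[BC26]{BC26} M. Brito and V. Chari, \emph{Monoidal categorification from alternating snakes}, arXiv preprint, January 2026.

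\bibitem[CG]{CG} R. Casals and H. Gao, \emph{A Lagrangian filling for every cluster seed}, Invent. Math. \textbf{237} (2024); arXiv:2308.00043.

\bibitem[CW]{CW} S. Cautis and H. Williams, \emph{Cluster theory of the coherent Satake category}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem[CZ]{CZ} W. Chang and J. Zhang, \emph{Quivers with potentials for Grassmannian cluster algebras}, arXiv:1908.10103.

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations I: Mutations}, Selecta Math. \textbf{14} (2008).

\bibitem[FF]{FF} M. Finkelberg and R. Fujita, \emph{Coherent IC-sheaves on type $A_n$ affine Grassmannians and dual canonical basis of affine type $A_1$}, Represent. Theory \textbf{25} (2021).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson--Lie groups}, Progr. Math. \textbf{253} (2006).

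\bibitem[FIL]{FIL} S. Fomin, K. Igusa and K. Lee, \emph{Universal quivers}, Algebr. Comb. \textbf{4} (2021), 683--702.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. \textbf{102} (1993).

\bibitem[GLS11]{GLS11} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. \textbf{228} (2011).

\bibitem[GLS13]{GLS13} C. Geiss, B. Leclerc and J. Schr\"oer, \emph{Cluster structures on quantum coordinate rings}, Selecta Math. \textbf{19} (2013).

\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem[HL16]{HL16} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016).

\bibitem[HW]{HW} M. Huang and Z. Wang, \emph{Categorification of the reduced stated ${\rm SL}_n$-skein algebras of polygons}, arXiv:2611.26922.

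\bibitem[KKKO]{KKKO} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem[KK]{KK} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019).

\bibitem[Ki]{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. \textbf{52} (2012).

\bibitem[KO]{KO} Y. Kimura and H. Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, Int. Math. Res. Not. (2021).

\bibitem[Le]{Le} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003).

\bibitem[Mu]{Mu} G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[Q17]{Q17} F. Qin, \emph{Triangular bases in quantum cluster algebras and monoidal categorification conjectures}, Duke Math. J. \textbf{166} (2017); arXiv:1501.04085.

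\bibitem[Q24]{Q24} F. Qin, \emph{Analogs of the dual canonical bases for cluster algebras from Lie theory}, arXiv preprint, 2024.

\bibitem[Sa]{Sa} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[SW]{SW} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[Sp]{Sp} D. Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem[Tr]{Tr} T. Tran, \emph{$F$-polynomials in quantum cluster algebras}, Algebr. Represent. Theory \textbf{14} (2011).

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Perverse sheaves and quantum Grothendieck rings}, Progr. Math. \textbf{210} (2003).

\end{thebibliography}

\end{document}
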